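\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{para}{4pt}{4pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nis}{\mathrm{Nis}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Isom}{Isom}
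\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}

\title{Torsors under ramified groups on the complement of a normal crossings divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Henselian case of the Nisnevich conjecture in characteristic $0$ to reductive groups that ramify along the divisor, and to divisors with any number of branches. Namely, let $D$ be a strict normal crossings divisor on a smooth variety $X$, and let $G$ be a totally isotropic reductive group over $X \setminus D$ that is tamely ramified along $D$. We show that generically trivial $G$-torsors are trivial Nisnevich locally on $X$. We prove a version on the generic fiber of a smooth scheme over a mixed characteristic discrete valuation ring, with no condition on the ramification of $G$ along the closed fiber. The same argument shows that all the unstable Karoubi--Villamayor $K$-groups of $G$ locally inject into those of the function field. We replace torsors by cycles with coefficients in homotopy sheaves, and we move these cycles along a relative curve with two sections.
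\end{abstract}

\maketitle
\tableofcontents

\section{The Nisnevich conjecture for ramified groups and our main results}

Let $R$ be a regular local ring and let $r \in R$ be a regular parameter. The conjecture of Nisnevich \cite{Nis89}, with the isotropy hypothesis that Fedorov \cite{Fed21} showed to be necessary, says that generically trivial torsors over $R[\frac1r]$ under a reductive $R$-group are trivial. It was proved in equal characteristic by Fedorov \cite{Fed21} and \v{C}esnavi\v{c}ius \cite{Ces24}. For vector bundles, Rao \cite{Rao85} asked whether one may invert several regular parameters at once.

In these statements the group extends over the divisor. This limits their use in classifying torsors on the complement. To compare a torsor $E$ with a given torsor $E_0$, one has to work with the automorphism group of $E_0$, and this group ramifies as soon as $E_0$ has noncentral monodromy around the divisor. Ramified groups also arise in the theory of local models \cite{PZ13}, \cite{KP18}. The global form of the problem, over Laurent polynomial rings, was a conjecture of Chernousov--Gille--Pianzola \cite{CGP17} that was settled by Stavrova \cite{Sta21}. We treat the local form, for the following groups (compare with \cite{Gil24}).

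\begin{defn}\label{def:loop}
Let $K$ be a field of characteristic $0$ and let $\cG$ be a reductive $K$-group on which $\mu_m^n$ acts by group automorphisms. For a $K$-scheme $Y$ with units $a = (a_1, \dots, a_n)$, the \emph{loop group} $\cG_a$ is the twist of $\cG_Y$ by the $\mu_m^n$-torsor $Y[s_1, \dots, s_n]/(s_i^m - a_i)$.

Let $R$ be a regular local $\bQ$-algebra and let $r_1, \dots, r_n$ be part of a regular system of parameters. A reductive group over $R[\frac{1}{r_1 \cdots r_n}]$ is \emph{tamely ramified} if, for some $m$, it is obtained by descent from a $\mu_m^n$-equivariant reductive group over $R[s_1, \dots, s_n]/(s_i^m - r_i)$, that is, if it extends to a reductive group over a root stack.
\end{defn}

\begin{thm}[\S\ref{pp:proof}]\label{thm:main}
Let $R$ be a Henselian regular local ring and suppose that we are in one of the following situations.
\begin{enumerate}
\item\label{m:1} The ring $R$ contains $\bQ$, the elements $r_1, \dots, r_n$ are part of a regular system of parameters, $R^\circ := R[\frac{1}{r_1 \cdots r_n}]$, and $G$ is a tamely ramified reductive $R^\circ$-group.
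\item\label{m:2} There is a local map $\cO \to R$, inducing an isomorphism of residue fields, from a Henselian discrete valuation ring with uniformizer $\varpi$ and fraction field $K$ of characteristic $0$. The elements $\varpi, r_1, \dots, r_n$ are part of a regular system of parameters, $R^\circ := R[\frac{1}{\varpi r_1 \cdots r_n}]$, and $G = \cG_{(r_1, \dots, r_n)}$ for a reductive $K$-group $\cG$ with an action of $\mu_m^n$.
\end{enumerate}
If $G_{\Frac(R)}$ is totally isotropic, then
\[
\Ker\big(H^1(R^\circ, G) \to H^1(\Frac(R), G)\big) = \{*\}.
\]
\end{thm}

In \eqref{m:2}, the group $\cG$ may have bad or wild reduction, and $m$ may be divisible by the residue characteristic. For $n = 0$ and quasi-split $\cG$, this case is contained in \cite[Theorem~1.3~(2)]{Ces24}. By spreading out, \eqref{m:1} takes the following geometric form.

\begin{thm}\label{thm:geom}
Let $X$ be a smooth variety over a field of characteristic $0$, let $D \subset X$ be a strict normal crossings divisor, and let $G$ be a generically totally isotropic reductive group over $X \setminus D$ that is tamely ramified along $D$. Every generically trivial $G$-torsor over $X \setminus D$ is trivial Nisnevich locally on $X$.
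\end{thm}

Here is an example of the classification results that become available by twisting.

\begin{cor}[\S\ref{pp:azumaya}]\label{cor:azumaya}
In the situation \eqref{m:1}, suppose that $R$ is strictly Henselian. Every Azumaya $R^\circ$-algebra whose generic fiber is not a division algebra is a matrix algebra over a tensor product of symbol algebras $(y, y')_\zeta$, with $y$ and $y'$ Laurent monomials in the $r_i$.
\end{cor}

\v{C}esnavi\v{c}ius asked in \cite[\S1]{Ces24} for versions of his theorem for other functors, such as unstable $K_1$. Our method gives one for all the unstable Karoubi--Villamayor groups, that is, for the homotopy groups of the simplicial group $G(R^\circ[\Delta^\bullet])$.

\begin{thm}[\S\ref{pp:proof}]\label{thm:K}
Under the assumptions of Theorem~\ref{thm:main}, for every $i \ge 0$ we have
\[
\pi_i\big(G(R^\circ[\Delta^\bullet])\big) \hookrightarrow \pi_i\big(G(\Frac(R)[\Delta^\bullet])\big).
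\]
\end{thm}

Our results have the following limits. We assume that $R$ is Henselian and that $R^\circ$ contains $\bQ$. We do not settle the Nisnevich conjecture for arbitrary regular local rings of mixed characteristic. For progress in that direction with unramified groups, see the work of Guo--Liu \cite{GL23} on constant groups and that of Li \cite{Li26} on vector bundles in dimension $4$, as well as Liu's proof \cite{Liu26} of the unramified Grothendieck--Serre conjecture.

The proofs in \cite{Fed21} and \cite{Ces24} fiber $\Spec(R)$ into curves in such a way that the locus where the torsor is nontrivial becomes finite over the base, and then embed this locus into an affine line. Finiteness is obtained by a general choice of the fibration. For a ramified group that freedom is gone: the curves have to run parallel to all the branches but one, or else the group varies along them. The bad locus is then only quasi-finite. One can still map it finitely to an affine line, but in general not injectively.

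We therefore pass to objects that can be pushed forward along noninjective maps. By the affine representability theorem of Asok--Hoyois--Wendt, it suffices to show that the homotopy sheaves of the classifying space of $G$ have no higher cohomology on $\Spec(R^\circ)$; this is Theorem~\ref{thm:vanishing}. These sheaves are not defined over a field, but they are so Nisnevich locally, and this is enough to apply Morel's theory of the Rost--Schmid complex in \S\ref{sec:cycles}. The main geometric step is Proposition~\ref{prop:curve}. It uses the retraction of a Henselian ring onto a coordinate hyperplane to give the relative curve a second section, and it lets us trade one branch of the divisor for a factor $\bG_m$. We end up on a split torus over a field, which we treat in \S\ref{sec:torus} by a variant of Stavrova's doubling of variables \cite{Sta21}. The use of Zariski's main theorem as a substitute for finiteness goes back at least to Gillet--Levine \cite{GL87}.

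\begin{pp}[Notation and conventions]\label{pp:conv}
A parabolic subgroup of a reductive group is \emph{strictly proper} if its image in each simple factor of each geometric fiber of the adjoint group is a proper subgroup. A group that has one is totally isotropic in the sense of \cite[Definition~1.1]{Ces24}, and over a field the converse holds.

Throughout, $\cO$ is either a field or a Henselian discrete valuation ring, its fraction field $K$ has characteristic $0$, and $\fm_\cO$ is its maximal ideal. For an $\cO$-algebra $A$, we set $A_K := A \otimes_\cO K$. We write $\cO\{x_1, \dots, x_d\}$ for the Henselization of $\cO[x_1, \dots, x_d]$ at $(\fm_\cO, x_1, \dots, x_d)$. A scheme over a field is \emph{essentially smooth} if it is Noetherian and is a cofiltered limit of smooth schemes with affine \'etale transition maps. The cohomology of the sheaves $M_i$ below is taken in the Nisnevich topology.
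\end{pp}

\section{Reduction to loop groups over algebraic power series}

We begin by showing that the two cases of Theorem~\ref{thm:main} have the same shape.

\begin{lemma}\label{lem:tame}
In the situation \eqref{m:1} of Theorem~\ref{thm:main}, let $K \subset R$ be a coefficient field. Then $G \simeq \cG_{(r_1, \dots, r_n)}$ for some reductive $K$-group $\cG$ with an action of some $\mu_m^n$.
\end{lemma}

\begin{proof}
Set $\mu := \mu_m^n$ and $R' := R[s_1, \dots, s_n]/(s_i^m - r_i)$. Let $G'$ be a $\mu$-equivariant reductive $R'$-group that gives rise to $G$, and let $\cG$ be its closed fiber. Let $J$ be the connected component of $\underline{\Isom}(\cG_{R'}, G')$ that contains the identity of the closed fiber. Since $R'$ is regular, $J$ is smooth and affine over $R'$ by \cite[expos\'e XXIV, \S1]{SGA3}, and it is $\mu$-stable. As $\mu$ is linearly reductive, the $\mu$-fixed locus of $\mathrm{Res}_{R'/R}(J)$ is smooth over $R$, and the identity lifts step by step to an equivariant point of $J$ over the Artinian ring $R' \otimes_R K$. By Hensel's lemma, this fixed locus has an $R$-point, which is an equivariant isomorphism $\cG_{R'} \simeq G'$.
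\end{proof}

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorems~\ref{thm:main} and~\ref{thm:K} when
\[
R = \cO\{x_1, \dots, x_d\}, \qquad R^\circ = R_K[\tfrac{1}{x_1 \cdots x_n}], \qquad G = \cG_{(x_1, \dots, x_n)},
\]
and $\cG$ has a $\mu_m^n$-stable strictly proper parabolic subgroup.
\end{lemma}

\begin{proof}
In the case \eqref{m:1}, we let $\cO = K$ be a coefficient field and apply Lemma~\ref{lem:tame}. In both cases, complete $x_i := r_i$ to a sequence $x$ that lifts a regular system of parameters of $R/\fm_\cO R$. The excellent ring $\cO[x]_{(\fm_\cO, x)}$ has the same completion as $R$, so $\cO[x] \to R$ is a regular map. By Popescu's theorem \cite[Tag 07GC]{SP}, the ring $R$ is a filtered colimit of smooth $\cO[x]$-algebras. Since $R$ is Henselian with residue field $\cO/\fm_\cO$, it is then a filtered colimit of $\cO[x]$-algebras of the form $\cO\{x, y\}$. Torsors, homotopy classes, their generic trivializations, and a generic strictly proper parabolic all descend to some stage. Thus we may assume that $R = \cO\{x_1, \dots, x_d\}$.

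Now $R \subset K[\![x_1, \dots, x_d]\!]$. A generic strictly proper parabolic of $G$ therefore gives a $\mu_m^n$-equivariant point of the projective $K$-scheme of strictly proper parabolics of $\cG$, with values in the field $K(\!(s_1)\!) \cdots (\!(s_n)\!)(\!(x_{n+1})\!) \cdots (\!(x_d)\!)$, where $s_i^m = x_i$. Specializing one variable at a time gives a $\mu_m^n$-fixed $K$-point.
\end{proof}

From now on, every $\cG$ is assumed to have a stable strictly proper parabolic subgroup. All the loop groups $\cG_a$ are then totally isotropic. We will use that units $\gamma_i$ with $a_i' = \gamma_i^m a_i$ determine an isomorphism $\cG_a \simeq \cG_{a'}$, compatibly with base change.

\section{Cycles with coefficients in the homotopy sheaves of a reductive group}\label{sec:cycles}

In this section, $Y$ is an essentially smooth $K$-scheme and $G$ is a totally isotropic reductive $Y$-group. Every $Y$-scheme is endowed with the pullback of $G$.

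\begin{pp}[The homotopy sheaves]\label{pp:sheaves}
For $i \ge 1$, let $M_i$ be the Nisnevich sheaf associated to $V \mapsto \pi_{i-1}(G(V \times \Delta^\bullet))$. Thus $M_1$ is a quotient of $G$, and $M_i$ is abelian for $i \ge 2$. Their cohomology is functorial for arbitrary maps of essentially smooth schemes that are compatible with the groups.

By the Grothendieck--Serre conjecture \cite{FP15}, a $G$-torsor over a smooth $Y$-scheme is generically trivial if and only if it is Nisnevich locally trivial. By a theorem of Stavrova, see \cite[Theorem~1.5]{Ces24}, we have $H^1_\Nis(V, G) \cong H^1_\Nis(\bA^1_V, G)$ for every affine, $Y$-smooth $V$. The affine representability theorem \cite[Theorem~5.1.3]{AHW17}, \cite[\S2.3]{AHW18} then says that the Nisnevich sheafification $\cF$ of $V \mapsto B(G(V \times \Delta^\bullet))$ is an $\bA^1$-invariant sheaf of spaces, and that for such $V$
\begin{equation}\label{eq:AHW}
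\pi_0(\cF(V)) \cong H^1_\Nis(V, G), \qquad \pi_i(\cF(V)) \cong \pi_{i-1}(G(V \times \Delta^\bullet)) \quad (i \ge 1).
\end{equation}
The sheaf $\cF$ is pointed and connected, and its homotopy sheaves are the $M_i$.
\end{pp}

\begin{pp}[Local constancy]\label{pp:const}
Let $A$ be the Henselization of $Y$ at a point. Since the characteristic is $0$, it is essentially smooth over a coefficient field $\kappa \supset K$, which is perfect. By the smoothness of the scheme of isomorphisms, $G_A \simeq G_\kappa \otimes_\kappa A$. Hence, on $A$-schemes, $M_i$ agrees with the $i$-th $\bA^1$-homotopy sheaf of the $\kappa$-space $BG_\kappa$. By Morel's theorems \cite[Theorems~5.46 and~6.1, and \S6.1]{Mor12}, the latter is unramified and strongly $\bA^1$-invariant, and it is strictly $\bA^1$-invariant if $i \ge 2$. This has two consequences over $Y$, the second one by the Leray spectral sequence (the Leray exact sequence of pointed sets if $i = 1$).
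\begin{enumerate}
\item[(a)] Sections of $M_i$ are determined by their generic values, and they extend across closed subsets of codimension $\ge 2$.
\item[(b)] We have $H^c(Y, M_i) \cong H^c(\bA^1_Y, M_i)$ for all $c$ if $i \ge 2$, and for $c \le 1$ if $i = 1$.
\end{enumerate}
\end{pp}

We call a pair $(c, i)$ \emph{admissible} if $c \ge 1$ and $i \ge 2$, or if $c = i = 1$. We now define cycles of each admissible type.

\begin{pp}[Abelian cycles]\label{pp:ab}
Let $M = M_i$ with $i \ge 2$, and let $Z \subset Y$ be a regular closed subscheme of pure codimension $c \ge 1$ with normal bundle $N$. The local cohomology sheaves of $M$ along $Z$ vanish outside of degree $c$, and there is a canonical isomorphism
\begin{equation}\label{eq:purity}
H^c_Z(Y, M) \cong H^0\big(Z, M_{-c}(\det N)\big).
\end{equation}
Here $M_{-c}$ is the $c$-fold contraction of $M$, and the twist uses the action of units $u$ on it, which we denote by $\langle u \rangle$ and which is trivial on squares. Indeed, pull $G$ back to the deformation to the normal bundle. The restriction maps from its cohomology with supports in $\bA^1_Z$ to $R\Gamma_Z(Y, M)$ and to $R\Gamma_Z(N, M)$ are equivalences: this may be checked Nisnevich locally on $Y$, where it is homotopy purity \cite[\S3, Theorem~2.23]{MV99} over $\kappa$. By construction, \eqref{eq:purity} commutes with transversal pullback.

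It follows that the cohomology of $M$, with or without supports, is computed by the Cousin complex, whose degree $c$ term is $\bigoplus_{z \in Y^{(c)}} H^c_z(Y, M)$. Suppose that $y \in Y^{(c+1)}$ is a specialization of $z \in Y^{(c)}$, with $c \ge 1$. Under \eqref{eq:purity}, the corresponding component of the differential is
\begin{equation}\label{eq:RS}
\textstyle\sum_{\tilde y} \Tr_{k(\tilde y)/k(y)} \circ\, \partial_{\tilde y}.
\end{equation}
The sum is over the points $\tilde y$ above $y$ of the normalization of $\overline{\{z\}}$, the map $\partial_{\tilde y}$ is the residue, and $\Tr$ is Morel's canonical transfer on $M_{-c-1}$, which is transitive in towers. This is the agreement of the Cousin and the Rost--Schmid complexes \cite[Chapters~4 and~5, especially Corollary~5.44]{Mor12}. It applies to our $M$ because both sides may be computed over the Henselization at $y$.

A \emph{cycle of type $(c, i)$} is a degree $c$ cocycle of the Cousin complex, and its \emph{class} is its image in $H^c(Y, M)$. Its \emph{support} is the closure of the set of points at which it is nonzero. If $Z \subset Y$ is closed of codimension $\ge c$, then the cycles with support in $Z$ form the group $H^c_Z(Y, M)$.
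\end{pp}

\begin{pp}[Nonabelian cycles]\label{pp:nonab}
We may assume that $Y$ is connected, with function field $F$. For $z \in Y^{(1)}$, let $O_z$ be the Henselization at $z$ and let $F_z$ be its fraction field. A \emph{cycle of type $(1,1)$} is a family of elements of the pointed sets $M_1(F_z)/M_1(O_z)$, almost all of them trivial. Its \emph{class} is its orbit under $M_1(F)$, and its support is defined as before. For uniformity, we let $\langle u \rangle$ act trivially on these cycles.

An $M_1$-torsor with a generic section, defined away from a closed subset of codimension $\ge 2$, gives a cycle. By \S\ref{pp:const}~(a), two such pairs with the same cycle are uniquely isomorphic wherever both are defined. In particular, the torsor is trivial if and only if the class of its cycle is trivial.

Every cycle comes from a torsor that is defined away from a closed subset of codimension $\ge 3$. Indeed, lift its components to the $G(F_z)$ and patch trivial $G$-torsors by means of these lifts. This gives a generically trivialized $G$-torsor away from codimension $\ge 2$. It extends over the points of codimension $2$ by \cite[th\'eor\`eme~6.13]{CTS79}, it is Nisnevich locally trivial, and we push it out along $G \to M_1$.
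\end{pp}

Cycles of either kind pull back along essentially smooth maps, and their formation commutes with cofiltered limits along affine \'etale maps. The next two lemmas give the other operations that we need.

\begin{lemma}\label{lem:section}
Let $P \to Y$ be a smooth relative curve with a section $s$, endowed with any totally isotropic reductive $P$-group whose $s$-pullback is $G$. Let $\beta$ be a cycle of admissible type $(c, i)$ on $P$ whose support has $s$-preimage of codimension $\ge c$.
\begin{enumerate}
\item[(a)] There is a pullback cycle $s^*\beta$ on $Y$, which depends only on the restriction of $\beta$ to an \'etale neighborhood of $s$. If the class of $\beta$ is trivial, then so is that of $s^*\beta$.
\item[(b)] If $P = \bA^1_Y$ with the pullback of $G$, then the class of $s^*\beta$ is the same for all such $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i \ge 2$, use pullback on cohomology with supports and \S\ref{pp:const}~(b). For $i = 1$, represent $\beta$ by a torsor with a generic section, defined away from codimension $\ge 3$. This torsor is defined on the whole preimage of an open of $Y$ with complement of codimension $\ge 2$. Its section is defined at the generic points of $s(Y)$ because these are not in the support. So we may pull back both, and (b) again follows from \S\ref{pp:const}~(b).
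\end{proof}

\begin{lemma}\label{lem:push}
Let $f \colon P \to Q$ be a map of smooth relative curves over $Y$, where $Q$ carries a totally isotropic reductive group and $P$ carries its pullback. Fix trivializations of $\Omega^1_{P/Y}$ and $\Omega^1_{Q/Y}$, and let $u$ be the resulting Jacobian of $f$. Let $\alpha$ be a cycle of admissible type $(c, i)$ on $P$ whose support $Z$ is finite over $Q$. Suppose that $f$ is \'etale at the generic points of $Z$, is injective on them, and preserves their residue fields. Then there is a cycle $\beta$ on $Q$ with support $f(Z)$ such that
\[
f^*\beta = \langle u \rangle \alpha \quad \text{at the generic points of } Z.
\]
\end{lemma}

\begin{proof}
The map $f$ identifies the Henselizations at the generic points of $Z$ with those at their images, so the formula defines a cochain $\beta$. If $i = 1$, there is nothing more to check.

Let $i \ge 2$. At a point $z$ of $P$, the twist in \eqref{eq:purity} is by $\omega_{k(z)/K} \otimes \omega_{P/K}^{-1}$, and likewise for $Q$. The chosen trivializations give an isomorphism $\omega_{P/K} \simeq f^*\omega_{Q/K}$ on all of $P$. Where $f$ is \'etale, it differs by $u$ from the one induced by $f$. Thus $\beta$ corresponds to $\alpha$ under this global identification of the twists. Since $Z \to f(Z)$ is finite and birational, $Z$ and $f(Z)$ have the same normalization. By \eqref{eq:RS} and the transitivity of transfers, at each $y \in f(Z)$ of codimension $c + 1$ in $Q$ we have
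\[
\textstyle (d\beta)_y = \sum_{y' \in Z,\ f(y') = y} \Tr_{k(y')/k(y)}\big((d\alpha)_{y'}\big) = 0. \qedhere
\]
\end{proof}

\section{Loop groups over a split torus}\label{sec:torus}

Our induction starts from the following case. The point is that a loop group is constant along the orbits of the $m$-th power of a cocharacter.

\begin{prop}\label{prop:torus}
Let $F$ be a field that is essentially smooth over $K$. Endow $Y = \Spec F[t_1^{\pm1}, \dots, t_j^{\pm1}]$ with a loop group $\cG_{(a, t_1, \dots, t_j)}$, where $a$ is a tuple of elements of $F^\times$. Every cycle $\alpha$ of admissible type on $Y$ has trivial class.
\end{prop}

\begin{proof}
The support of $\alpha$ lies in the vanishing locus of a nonzero Laurent polynomial $h$. Choose a cocharacter $\lambda$ of the torus $Y$ that takes distinct values on the exponents occurring in $h$, and consider the smooth map
\[
q \colon \bG_m \times Y \to Y, \qquad (w, y) \mapsto \lambda(w)^m y.
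\]
The coordinates of $\lambda(w)$ identify the $q$-pullback of our group with its pullback along the projection, by the identity at $w = 1$. The nonzero coefficients of $q^*h$, as a Laurent polynomial in $w$, are units on $Y$. Hence the support of $q^*\alpha$ is finite over $Y$, and so is closed in $\bA^1_Y$. We may therefore view $q^*\alpha$ as a cycle on $\bA^1_Y$. Its pullback along $w = 1$ is $\alpha$ and its pullback along $w = 0$ is trivial, so Lemma~\ref{lem:section}~(b) applies.
\end{proof}

\section{A presentation lemma for curves with two sections}

Let $R = \cO\{x_1, \dots, x_d\}$. For $0 \le e \le d$, set
\[
\fp_e := (\fm_\cO, x_1, \dots, x_e) \subset R \qquad \text{and} \qquad A_e := R_{\fp_e}.
\]
In this section we fix an $e \ge 1$ and write $A := A_e$ and $t := x_e \in A$. Let $X$ be an affine \'etale $\bA^d_\cO$-scheme with an $\bA^d_\cO$-map $\iota \colon \Spec(A) \to X$. Using the projection $\bA^d_\cO \to \bA^{d-1}_\cO$ that omits $x_e$, we form
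\[
C_0 := X \times_{\bA^{d-1}_\cO} \Spec(A), \qquad q \colon C_0 \to X, \qquad T_0 := q^*x_e.
\]
The map $T_0 \colon C_0 \to \bA^1_A$ is \'etale, $q$ is essentially smooth, and $q^*x_l = x_l$ for $l \neq e$. The map $\iota$ gives a section $\delta \in C_0(A)$ with $\delta^*T_0 = t$.

We now modify the coordinate $T_0$ so that it becomes finite on a given divisor. We change it only by the $m$-th power of a unit, so loop groups are not affected.

\begin{prop}\label{prop:curve}
Let $h$ be a function on $X$ with $\iota^*h \notin \fp_{e-1}A$, let $S \subset \Spec(A_K)$ be a finite set, and let $m \ge 1$. There are an affine open $C \subset C_0$ containing $\delta$, and a unit $\gamma$ on $C$ such that $\gamma - 1$ vanishes to second order along $\delta$, for which $T := \gamma^m T_0$ and $\Gamma := \{q^*h = 0\} \subset C$ satisfy:
\begin{enumerate}
\item[(i)] the map $T \colon \Gamma \to \bA^1_A$ is finite;
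\item[(ii)] $\Gamma \cap \{T = 1\} = \emptyset$, and $\Gamma \cap \{T = t\} \subset \delta$ as schemes;
\item[(iii)] for $a \in S$, the map $T \colon C \to \bA^1_A$ is \'etale along $\Gamma_a$ and embeds $\Gamma_a$ into $\bA^1_{k(a)}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The second section.} The endomorphism of $R$ that sends $x_e$ to $0$ and fixes the other variables extends to an endomorphism of $A$ that is the identity modulo $t$. Composing it with $\iota$ gives a section $\sigma \in C_0(A)$ with $\sigma^*T_0 = 0$ that agrees with $\delta$ modulo $t$. Let $z_0$ be the common closed point of $\sigma$ and $\delta$.

The component through $z_0$ of the closed fiber of $C_0$ is a curve whose generic point maps to $\iota(\fp_{e-1})$. So $q^*h$ does not vanish on it identically. Moreover, since $T_0$ is \'etale, $\sigma$ is open and closed in $\{T_0 = 0\}$, and $\delta$ is open and closed in $\{T_0 = t\}$. Set $\tau := T_0(T_0 - t)$. We may then choose an affine open neighborhood $C_1 \subset C_0$ of $z_0$ in which
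\[
\{T_0 = 0\} = \sigma, \qquad \{T_0 = t\} = \delta,
\]
and in which $\Gamma_1 := \{\tau \cdot q^*h = 0\}$ is quasi-finite over $A$, with $z_0$ as the only point of its closed fiber. The subscheme $\Sigma := \{\tau = 0\} \subset \Gamma_1$ is finite over $A$.

\emph{Finiteness.} By Zariski's main theorem, $\Gamma_1$ is open in $\Spec(B)$ for some finite $A$-algebra $B$. The subscheme $\Sigma$ is closed in $\Spec(B)$, so there is a $g_0 \in B$ that equals $1$ on $\Sigma$ and vanishes on the complement of $\Gamma_1$. Lift $g_0|_{\Gamma_1}$ to a function on $C_1$, still denoted $g_0$. Then $\tau$ divides $1 - g_0$. Set
\[
g := 1 - (1 - g_0)^2, \qquad C_2 := C_1[\tfrac1g], \qquad \Gamma_2 := \Gamma_1 \cap C_2 = \Spec(B[\tfrac1g]).
\]
Write $1 - g = T_0 b$ in $B[\frac1g]$. Choose $N \ge 1$ so that $g^{mN-1}b$ comes from $B$, and set $T_1 := g^{-mN}T_0$. Then
\[
g^{-1} = 1 + T_1 \cdot g^{mN-1}b.
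\]
So $T_1$ generates $B[\frac1g]$ as a $B$-algebra, and hence $T_1 \colon \Gamma_2 \to \bA^1_A$ is finite.

Let $\Psi$ be the $A$-module of those functions on $C_2$ that are divisible by $\tau^2$ and whose restriction to $\Gamma_2$ comes from the Jacobson radical of $B$. For $\psi \in \Psi$, set
\[
C := C_2[\tfrac{1}{1 + \psi}], \qquad \gamma := g^{-N}(1 + \psi), \qquad T := \gamma^m T_0 = (1 + \psi)^m T_1.
\]
On $\Gamma_2$, the function $1 + \psi$ comes from a unit of $B$. Hence $\Gamma \subset \Gamma_2 \subset C$, and $T \colon \Gamma_2 \to \bA^1_A$ is still finite. This gives (i). Since $\tau^2$ divides $\gamma - 1$, we have $T = T_0$ and $dT = dT_0$ along $\Sigma$.

\emph{The two fibers.} The schemes $\Gamma_2 \cap \{T = 1\}$ and $\Gamma_2 \cap \{T = t\}$ are finite over the local ring $A$, so $z_0$ is their only possible closed point. As $T(z_0) = 0$, the first one is empty. The second one is unramified over $A$ at $z_0$ and has the same residue field as $A$, so it is a closed subscheme of $\Spec(A)$. It contains the section $\delta$, so it equals $\delta$. This gives (ii).

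\emph{The choice of $\psi$.} For $a \in S$, let $V_a$ be the ring of functions on the first infinitesimal neighborhood, in the curve $(C_2)_a$, of the finite reduced scheme underlying $(\Gamma_2 \setminus \Sigma)_a$. For every function $\phi$ on $C_2$, we have $g^{N'}\tau^2\phi \in \Psi$ for large $N'$: the function $\tau$ vanishes at $z_0$, and $g$ vanishes at the other closed points of $\Spec(B)$. Since $g$ and $\tau$ are units in $V_a$, the image of $\Psi$ spans $V_a$ over $k(a)$.

Consider those $v \in V_a$ for which $(1 + v)^m T_1$ has nonzero differential at the geometric points of $(\Gamma_2 \setminus \Sigma)_a$, and takes there pairwise distinct values different from $0$ and $t(a)$. As $T_1$ is a unit in $V_a$ and $k(a)$ has characteristic $0$, these conditions define a nonempty open of the affine space attached to $V_a$. Choose finitely many elements of $\Psi$ that span all the $V_a$. Some $\bZ$-linear combination $\psi$ of them lands in all these opens. For this $\psi$, the map $T$ is \'etale along $(\Gamma_2)_a$ and injective on its geometric points, which gives (iii).
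\end{proof}

\section{The vanishing theorem and the proofs of the main results}

We keep the rings $A_e$. For $I \subset \{1, \dots, d\}$ and $j \ge 0$, consider the essentially smooth $K$-scheme
\[
Y(e, I, j) := \Spec\big((A_e)_K[x_l^{-1} : l \in I][t_1^{\pm1}, \dots, t_j^{\pm1}]\big).
\]

\begin{thm}\label{thm:vanishing}
Endow $Y(e, I, j)$ with a loop group $\cG_{((x_l)_{l \in I},\, t_1, \dots, t_j)}$. Every cycle of admissible type on it has trivial class. In particular, $H^c(Y(e, I, j), M_i)$ is trivial for every admissible $(c, i)$.
\end{thm}

\begin{proof}
We use induction on $e$, for all $I$, $j$, and $\cG$ at once. Since $(A_0)_K$ is a field, the case $e = 0$ is Proposition~\ref{prop:torus}. Let $e \ge 1$, write $A = A_e$ and $t = x_e$, and let $\alpha$ be a cycle of type $(c, i)$ on $Y := Y(e, I, j)$.

\emph{Moving the support.} By induction, the class of $\alpha$ is trivial on the localization $Y(e - 1, I, j)$. After changing $\alpha$ by a coboundary (by a generic section of $M_1$ if $i = 1$), we may assume that its support does not meet this localization. The support then lies in $\{h = 0\}$ for some $h \in A \setminus \fp_{e-1}A$. Since $A$ is ind-\'etale over $\cO[x_1, \dots, x_d]$, there is an $X$ as in the previous section such that $h$ is defined on $X$ and $\alpha$ is the pullback of a cycle $\alpha_X$, with support in $\{h = 0\}$, on
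\[
Y_X := X_K[x_l^{-1} : l \in I] \times \bG_m^j.
\]
Let $S \subset \Spec(A_K)$ consist of the images of the generic points of the preimage of this support in $C_0 \times \bG_m^j$. We apply Proposition~\ref{prop:curve} to obtain $C$, $\gamma$, $T$, and $\Gamma$.

\emph{Pushing forward to a line.} Set $Y' := Y(e, I \setminus \{e\}, j)$, which contains $Y$ as an open. Let
\[
Q := \bG_m \times Y' \quad \text{if } e \in I, \qquad Q := \bA^1 \times Y' \quad \text{if } e \notin I.
\]
We endow $Q$ with the loop group in which the coordinate of the first factor takes the place of $x_e$; if $e \notin I$, this is the pullback of the group on $Y' = Y$. Let $f \colon P \to Q$ be the base change of $T \colon C \to \bA^1_A$. As $T$ and $T_0$ differ by a unit, $q$ induces a map $q \colon P \to Y_X$. The relation $T = \gamma^m T_0$ identifies the pullbacks of the groups along $f$ and along $q$. Over $Y$ we have the section $\delta$ of $P$, along which this identification is the identity, and the section $s := f \circ \delta = \{T = t\}$ of $Q$.

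The support $Z$ of $q^*\alpha_X$ lies in the base change of $\Gamma$. By (i) and (iii), Lemma~\ref{lem:push} applies, with the trivializations $dT_0$ and $dT$. It gives a cycle $\beta$ on $Q$ with support $f(Z)$ such that
\begin{equation}\label{eq:beta}
f^*\beta = \langle u \rangle\, q^*\alpha_X, \qquad u := dT/dT_0,
\end{equation}
at the generic points of $Z$. Note that $u = 1$ along $\delta$.

\emph{We claim that $s^*\beta = \alpha$.} By (ii), the preimage of $s(Y)$ in $Z$ lies in $\delta(Y)$. By Nakayama's lemma, the finite map $Z \to Q$ is therefore a closed immersion over a neighborhood of $s(Y)$. Since $f$ is \'etale along $\delta$, it follows that $f^{-1}(f(Z)) = Z$ near $\delta(Y)$. Thus \eqref{eq:beta} is an equality of cycles near $\delta(Y)$, and $s^{-1}(f(Z)) = \delta^{-1}(Z)$ has codimension $\ge c$. Consequently,
\[
s^*\beta = \delta^*\big(\langle u \rangle\, q^*\alpha_X\big).
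\]
If $i = 1$, the right side is $\delta^*q^*\alpha_X = \alpha$. If $i \ge 2$, we compute it at the generic points of $\delta^{-1}(Z)$. There $Z$ is regular and transversal to $\delta$, because $q$ is essentially smooth and $q \circ \delta$ is pro-\'etale. By \eqref{eq:purity}, the right side is $\langle \delta^*u \rangle \alpha = \alpha$.

\emph{Conclusion.} If $e \notin I$, then $Q = \bA^1_Y$ and, by (ii), the support of $\beta$ misses the section $T = 1$. By Lemma~\ref{lem:section}~(b), the class of $\alpha$ is trivial. This settles the case $e \notin I$ for all $j$ and $\cG$. If $e \in I$, then $Q = Y(e, I \setminus \{e\}, j + 1)$, so the class of $\beta$ is trivial by the case just settled. By Lemma~\ref{lem:section}~(a), so is the class of $\alpha$.
\end{proof}

\begin{pp}[Proof of Theorems~\ref{thm:main} and~\ref{thm:K}]\label{pp:proof}
By Lemma~\ref{lem:reduce}, we may assume that $U := \Spec(R^\circ)$ is $Y(d, \{1, \dots, n\}, 0)$ with its loop group. Let $\cF$ be the sheaf of \S\ref{pp:sheaves} over $U$. Since $U$ is Noetherian of finite dimension, Nisnevich Postnikov towers converge on it, so $\cF(U)$ is the homotopy limit of the spaces $(\tau_{\le i}\cF)(U)$.

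The fiber of $\tau_{\le i}\cF \to \tau_{\le i-1}\cF$ over the base point is $K(M_i, i)$. By Theorem~\ref{thm:vanishing}, the space of its sections over $U$ is the Eilenberg--Mac Lane space $K(M_i(U), i)$. By induction on $i$, each $(\tau_{\le i}\cF)(U)$ is connected, with homotopy groups $M_1(U), \dots, M_i(U)$. Hence $\cF(U)$ is connected and $\pi_i(\cF(U)) \cong M_i(U)$ for all $i \ge 1$.

By \eqref{eq:AHW}, connectedness means that $H^1_\Nis(U, G) = \{*\}$. Generically trivial torsors are Nisnevich locally trivial, so Theorem~\ref{thm:main} follows. By \S\ref{pp:const}~(a), the group $M_i(U)$ injects into the generic stalk $\pi_{i-1}(G(\Frac(R)[\Delta^\bullet]))$. Together with \eqref{eq:AHW}, this gives Theorem~\ref{thm:K}. \qed
\end{pp}

\begin{pp}[Proof of Corollary~\ref{cor:azumaya}]\label{pp:azumaya}
By cohomological purity \cite{Fuj02}, the group $H^2(R^\circ, \mu_m)$ is generated by the cup products of the Kummer classes of the $r_i$, once we fix a primitive $m$-th root of unity. Use the normal form of an alternating integer matrix to choose a suitable basis $y_1, \dots, y_n$ of the group of Laurent monomials. The Brauer class of our Azumaya algebra $\mathcal{A}$ is then that of
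\[
\textstyle \mathcal{D} := \bigotimes_l\, (y_{2l-1}, y_{2l})_{\zeta_l},
\]
where the degree of the $l$-th factor is the order of the root of unity $\zeta_l$. The generic fiber of $\mathcal{D}$ is a division algebra, totally ramified for the lexicographic valuation defined by $r_1, \dots, r_n$, see \cite[Chapter~9]{TW15}. So $\mathcal{A}$ is generically isomorphic to $\Mat_s(\mathcal{D})$, and $s \ge 2$ by assumption.

The algebra $\mathcal{D}$ is the twist of a matrix algebra by a Kummer torsor of the $r_i$. The group $\PGL_s(\mathcal{D})$ is therefore tamely ramified, and it is totally isotropic because $s \ge 2$. By Theorem~\ref{thm:main}, its generically trivial torsor $\underline{\Isom}(\Mat_s(\mathcal{D}), \mathcal{A})$ is trivial. \qed
\end{pp}

\end{document}
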